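\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof: }}{\ $\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Existence and Non-existence of Universal Vassiliev Invariants over Closed Surfaces and in 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that links in the thickened torus have no universal Vassiliev invariant, contrary to a theorem stated by Andersen and Mattes. We then decide the existence question for all compact oriented 3-manifolds other than the convex cocompact hyperbolic ones: with boundary spheres capped off, a universal invariant exists if and only if the fundamental group is finite. In the hyperbolic case we integrate every weight system supported on diagrams with free holonomy.
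\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Kontsevich \cite{Ko,BN} identified the graded space of the Vassiliev filtration on links in $S^3$ with the space of chord diagrams. In another 3-manifold $M$ a chord diagram comes with a homotopy class of maps to $M$, and the analogous identification amounts to the existence of a universal Vassiliev invariant. Andersen, Mattes and Reshetikhin \cite{AMR} constructed one for $\Sigma\times I$ when the surface $\Sigma$ has boundary. Lieberum \cite{Li} added non-orientable surfaces with boundary and the projective plane, and showed that for $S^1\times S^2$ one must pass to a quotient of the space of diagrams. Andersen and Mattes \cite[theorem 5.4]{AM} state that a universal invariant exists for every closed oriented $\Sigma$ of positive genus. For braids on such surfaces one does exist \cite{GMP}, although it cannot be multiplicative \cite{BF}.

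We show that the theorem of \cite{AM} is false for the torus. There is a weight system of degree five which comes from no link invariant, framed or unframed (theorem \ref{torus}). We then determine what is true, for general 3-manifolds. Every manifold with finite fundamental group has a universal invariant. No manifold which is reducible, or whose fundamental group contains $\Z^2$, has one. The remaining manifolds are hyperbolic, and there every weight system supported on diagrams with free holonomy is integrable. Over a closed surface of genus $g\ge2$ this gives a universal invariant through degree $2g-2$. Theorem \ref{MT} collects these results.

The classification falls short of being complete in one respect. We do not decide the hyperbolic case for diagrams whose holonomy is not free. In particular genus $g\geq 2$ remains open in degrees above $2g-2$, since the argument of \cite{AM} has a sign error in every genus (remark \ref{sign}). We use no result of \cite{AM}.

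We keep the notation $ch$ and $V$ of \cite{AM}. Our weight system is modelled on triple linking numbers multiplied by polynomials in linking numbers, a device used in $S^3$ by Mellor and Thurston \cite{MT}. That spheres and tori cause obstructions in degree one is known \cite{Va,Ka,KL}, and proposition \ref{degone} is a variant of those arguments. Section \ref{csi} extends the configuration space integrals of \cite{BT,AF,BC,Le}, whose diagrams do not record the fundamental group. Coverings were used in this subject in \cite{Va,Li}.

\section{Diagrams in 3-manifolds}

Let $M$ be a connected oriented 3-manifold. Links are oriented, have numbered components, and are unframed unless we say otherwise. Coefficients are complex.

\begin{definition}
A \emph{chord diagram} in $M$ is a homotopy class of maps to $M$ from an abstract chord diagram on numbered oriented circles, its \emph{core components}. The space $ch_n(M)$ is spanned by the diagrams with $n$ chords, modulo 4T and 1T. The relation 1T kills a diagram having a chord with adjacent ends which, together with the arc between them, forms a null-homotopic loop. A \emph{weight system} of degree $n$ is a linear form on $ch_n(M)$. We put $\overline{ch}(M)=\prod_n ch_n(M)$.
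\end{definition}

A singular link $L$ with $n$ double points has a chord diagram $D(L)$ and resolutions $L_\eta$, $\eta\in\{\pm1\}^n$. A link invariant $v$ extends by $v(L)=\sum_\eta\eta_1\cdots\eta_n\,v(L_\eta)$.

\begin{definition}
An invariant $v$ \emph{integrates} a weight system $w$ of degree $n$ if $v(L)=w(D(L))$ whenever $L$ has $n$ double points. An invariant $V$ with values in $\overline{ch}(M)$ is \emph{universal} if, for every singular link, $V(L)$ equals $D(L)$ plus terms of higher degree.
\end{definition}

Let $\mathcal L_0\supset\mathcal L_1\supset\cdots$ be the Vassiliev filtration of the span of the isotopy classes of links. Resolving double points gives surjections $\psi_n:ch_n(M)\to\mathcal L_n/\mathcal L_{n+1}$, see \cite[section 3]{Li}.

\begin{lemma}\label{equiv}
A weight system of degree $n$ is integrable if and only if it vanishes on $\ker\psi_n$. A universal invariant exists if and only if all weight systems are integrable, and it can then be chosen with rational coefficients.
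\end{lemma}

\begin{pf}
Linear maps on $\mathcal L_n$ extend to $\mathcal L_0$. This gives the first claim. If all $\psi_n$ are bijective, extend each map $\mathcal L_n\to ch_n(M)$ given by $\psi_n^{-1}$, which is defined over $\mathbb Q$. Conversely, if $V$ is universal then $w\circ V$ integrates $w$.
\end{pf}

The \emph{holonomy} of a connected diagram is the image of its fundamental group in $\pi_1M$, up to conjugacy. The \emph{type} of a diagram is the partition of the core components into connected subdiagrams, together with the holonomy of each. The terms of a 4T relation collapse onto a common graph in $M$ by homotopy equivalences. Hence $ch_n(M)$ is a direct sum over types.

\section{The torus}

\subsection{A system of quadrics}

Let $R$ be the polynomial ring in fifteen variables $x_i,y_j,z_k$ with indices in $\Z/5$. A \emph{triple} is a set $T=\{x_i,y_j,z_k\}$ with $i+j+k=0$. There are 25 triples, and two variables with different letters lie in exactly one. Put
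\[
Q_T=x_iy_j+y_jz_k+z_kx_i .
\]
A \emph{shift} is a substitution $(x_i,y_j,z_k)\mapsto(x_{i+a},y_{j+b},z_{k+c})$ with $a+b+c=0$. Shifts permute the triples.

Define a linear form $\phi$ on $R$ by its values on monomials:
\begin{itemize}
\item $\phi(u_iu_{i+1}u'_j)=1$ for any two different letters $u,u'$ and all $i,j$;
\item $\phi(x_iy_jz_k)=-2$ if $i+j+k=\pm1$;
\item $\phi$ is zero on all other monomials, in particular outside degree three.
\end{itemize}

\begin{lemma}\label{phi}
For every triple $T=\{x_i,y_j,z_k\}$, the form $\phi$ vanishes on the ideal generated by $Q_T$ and $x_iy_jz_k$.
\end{lemma}

\begin{pf}
We have $\phi(x_iy_jz_k)=0$. By symmetry in the letters it remains to consider
\[
x_{i'}Q_T=x_{i'}x_iy_j+x_{i'}y_jz_k+x_{i'}x_iz_k .
\]
The three terms have the values $1,-2,1$ if $i'-i=\pm1$, and $0$ otherwise.
\end{pf}

\begin{proposition}\label{syz}
There are cubic forms $p_T\in R$, permuted by shifts in the same way as the triples, such that $\sum_Tp_TQ_T=0$, while $f=\sum_Tp_T$ is a combination of squarefree monomials with $\phi(f)\ne0$.
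\end{proposition}

\begin{pf}
Let $J$ be the ideal generated by the differences $Q_T-Q_{T'}$, and write $\equiv$ for congruence modulo $J$. The ideal is invariant under permutations of the letters. Let $\zeta=\exp(2\pi\sqrt{-1}/5)$ and $X_r=\frac15\sum_i\zeta^{ri}x_i$, and define $Y_r,Z_r$ likewise. Every $Q_T$ is congruent to their average
\[
q=X_0Y_0+Y_0Z_0+Z_0X_0 .
\]
For $r\ne0$ the sum $\frac1{25}\sum_T\zeta^{ri}Q_T$ lies in $J$, that is,
\begin{equation}\label{one}
(Y_0+Z_0)X_r\equiv-Y_{-r}Z_{-r}.
\end{equation}

For each triple we have $z_k(x_i+y_j)\equiv q-x_iy_j$. Fix $g\neq0$. The pairs $\{x_i,y_{j+g}\}$ and $\{x_{i+g},y_j\}$ are completed to triples by the same $z_k$. Eliminating it gives
\[
(q-x_iy_{j+g})(x_{i+g}+y_j)\equiv(q-x_{i+g}y_j)(x_i+y_{j+g}),
\]
or equivalently
\[
(x_ix_{i+g}+q)(y_j-y_{j+g})\equiv(y_jy_{j+g}+q)(x_i-x_{i+g}).
\]
Put $P_g=\sum_ix_ix_{i+g}+5q$. Summing over $i$ gives $P_g\,(y_j-y_{j+g})\equiv0$. Multiplying by $\zeta^{sj}$ and summing over $j$ gives $P_gY_s\equiv0$ for $s\ne0$. Now
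\[
\Delta_x:=X_1X_{-1}-X_2X_{-2}=\frac1{25}\sum_{g\ne0}(\zeta^g-\zeta^{2g})P_g .
\]
Hence $\Delta_xY_s\equiv0$ for $s\ne0$, and the same holds for any two different letters.

Set
\[
f=X_1Y_1Z_1-X_2Y_2Z_2 .
\]
By (\ref{one}),
\begin{align*}
(Y_0+Z_0)f&\equiv-Y_1Y_{-1}Z_1Z_{-1}+Y_2Y_{-2}Z_2Z_{-2}\\
&=-\Delta_yZ_1Z_{-1}-Y_2Y_{-2}\Delta_z\equiv0 .
\end{align*}
By symmetry $(Z_0+X_0)f\equiv(X_0+Y_0)f\equiv0$. Hence $X_0f$, $Y_0f$ and $Z_0f$ lie in $J$, and so does $qf$. This means that $qf=\sum p'_TQ_T$ for cubic forms with $\sum p'_T=0$. The forms $p_T=f/25-p_T'$ satisfy $\sum p_TQ_T=0$ and $\sum p_T=f$. Since $f$ is shift invariant, we may average the family $(p_T)$ over shifts. Finally
\[
f=\frac1{125}\sum_{i,j,k}\left(\zeta^{i+j+k}-\zeta^{2(i+j+k)}\right)x_iy_jz_k ,
\]
so $\phi(f)=-\frac25(\zeta+\zeta^{-1}-\zeta^2-\zeta^{-2})=-2/\sqrt5$.
\end{pf}

For a form $p$ and a monomial $m$ of the same degree, $\langle p,m\rangle$ denotes the number obtained by differentiating $p$ once with respect to each factor of $m$. If $m$ is squarefree this is the coefficient of $m$ in $p$.

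\subsection{The weight system}

Let $\Sigma_1=\R^2/\Z^2$ and
\[
a_1=(2,1),\qquad a_2=(-1,2),\qquad a_3=(-1,-3),
\]
with indices $\nu$ read modulo three. These vectors are primitive, their sum is zero, and $\det(a_\nu,a_{\nu+1})=5$. They span a lattice $\Lambda$ of index five. Identify $\Z^2/\Lambda$ with $\Z/5$ and fix a representative $g_i\in\Z^2$ of each class $i$.

Let $D$ be a diagram in $\Sigma_1\times I$ with five chords and three core components, of classes $a_1,a_2,a_3$, in which no chord joins a component to itself. Represent $D$ by a map to $\Sigma_1$ which is constant on each chord. A \emph{lift} of $D$ consists of lifts $c_\nu:\R\to\R^2$ of the parametrized core components, so that $c_\nu(s+1)=c_\nu(s)+a_\nu$.

A chord $e$ joins components $\nu$ and $\nu+1$ for a unique $\nu$. Since $a_\nu,a_{\nu+1}$ is a basis of $\Lambda$, there are a unique $i$ and unique real numbers $s(e),t(e)$ over the two ends of $e$ with
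\[
c_\nu(s(e))-c_{\nu+1}(t(e))=g_i .
\]
The \emph{label} $\ell(e)$ is $x_i$, $y_i$ or $z_i$ according as $\nu=1$, $2$ or $3$. Write $e\to e'$ if $e$ joins $\nu-1,\nu$ and $e'$ joins $\nu,\nu+1$. In that case let $T(e,e')$ be the triple containing both labels, and put
\[
d(e,e')=s(e')-t(e),\qquad
\kappa(e,e')=\Big\langle p_{T(e,e')},\prod_{e''\ne e,e'}\ell(e'')\Big\rangle .
\]
The number $d(e,e')$ is not an integer, because chord ends are distinct. A change of lift shifts the labels, so $\kappa(e,e')$ does not depend on the lift. Define
\begin{equation}\label{w0}
w_0=\sum_{e\to e'}\lfloor d(e,e')\rfloor\,\kappa(e,e').
\end{equation}
This is constant under deformations of the lifted diagram, including those which move the chord ends without collisions.

\begin{lemma}
The number $w_0$ does not change when a $c_\nu$ is translated by an element of $\Lambda$.
\end{lemma}

\begin{pf}
Translating $c_\nu$ by $a_\nu$ changes no $d(e,e')$. By cyclic symmetry it remains to translate $c_3$ by $a_1$. The pair $(s,t)$ is unchanged for chords with letter $x$, becomes $(s-1,t+1)$ for letter $y$, and becomes $(s,t+1)$ for letter $z$. Thus every $d(e,e')$ drops by one. By the Leibniz rule $w_0$ drops by
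\[
\sum_{e\to e'}\kappa(e,e')=\Big\langle\sum_Tp_TQ_T,\ \prod_e\ell(e)\Big\rangle ,
\]
which is zero.
\end{pf}

\begin{definition}
Let $w(D)$ be the average of $w_0$ over the $125$ classes of lifts modulo $\Lambda^3$. On all other diagrams of degree five put $w=0$.
\end{definition}

\begin{lemma}
The function $w$ is a weight system. It vanishes on disconnected diagrams.
\end{lemma}

\begin{pf}
The last claim and 1T are immediate. For three strands in a ball let $t_{12},t_{23},t_{31}$ be the chords between them. The 4T relation reads
\[
[t_{12},t_{23}]=[t_{23},t_{31}]=[t_{31},t_{12}],
\]
with the rest of the diagram fixed. We may assume that none of the other three chords joins a component to itself.

Suppose that the strands lie on different components, and number them accordingly. The labels of $t_{12},t_{23},t_{31}$ form a triple $T$. In each commutator exactly one integer part in (\ref{w0}) changes, by one and in the same direction. So the three values of $w$ all equal $\langle p_T,m\rangle$, where $m$ is the product of the other three labels.

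Suppose next that two strands lie on the same component. Then each commutator either contains a chord from a component to itself, or exchanges the ends of two chords joining the same two components. In both cases $w$ vanishes on it.
\end{pf}

\subsection{Variation under a translation}

\begin{theorem}\label{torus}
No invariant of links in $\Sigma_1\times I$ integrates $w$, and no invariant of framed links does. Hence $\Sigma_1\times I$ has no universal Vassiliev invariant.
\end{theorem}

The classes $a_\nu$ are distinct, so the numbering of components plays no role here. It also makes no difference whether 1T is imposed.

\medskip
\begin{pf}
Consider the three simple closed curves in $\Sigma_1$ given by
\[
c_1(s)=sa_1,\qquad c_2(s)=sa_2,\qquad c_3(s)=sa_3+\tau a_1 .
\]
For generic $\tau$ they form a link projection with fifteen crossings. Regarded as chords, the crossings have each variable as a label exactly once.

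Increase $\tau$ by one. Every $d(e,e')$ decreases at unit speed. It is an integer exactly when the three crossings of $T(e,e')$ meet in a triple point. So the projection passes through 25 triple points, one for each triple, and returns to itself with the same labels. Simultaneous triple points lie in disjoint discs, and we pass through them one at a time.

Suppose that $v$ integrates $w$. For a projection $\Pi$ in this loop, a choice of the fifteen crossing signs gives a link with the blackboard framing. So $v$ defines a function on $\{\pm1\}^{15}$. We write it as an element $v_\Pi\in R$ which is multi-affine, that is, of degree at most one in each variable. The coefficient of a squarefree monomial $m$ of degree $k$ is $2^{-k}$ times the mean of $v$ over the singular links on $\Pi$ whose double points are the crossings in $m$. Hence $\deg v_\Pi\le5$, and for $k=5$ the coefficient is $2^{-5}$ times the value of $w$ on the corresponding diagram.

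Let $\Pi,\Pi'$ be the projections just before and just after the triple point $T$, and put $F_T=2^5(v_\Pi-v_{\Pi'})$. These polynomials have three properties.
\begin{enumerate}
\item $\sum_TF_T=0$, since the loop closes.
\item $F_T$ vanishes at a point of $\{\pm1\}^{15}$ unless the three signs in $T$ agree. Indeed all $\det(a_\nu,a_{\nu+1})$ are positive, so a crossing is positive when component $\nu$ passes over component $\nu+1$. If the signs do not agree, the three strands are ordered by height and the passage is a third Reidemeister move.
\item The coefficient in $F_T$ of a squarefree quintic monomial $m$ is $\langle p_TQ_T,m\rangle$. Indeed, for every lift, the integer parts in (\ref{w0}) which change are those of the pairs of crossings in $T$, and each drops by one.
\end{enumerate}

Let $E_T$ be the multi-affine polynomial which agrees with $(1+Q_T)p_T$ on $\{\pm1\}^{15}$. It has property 2, because $Q_T=-1$ when the three signs do not agree. It also has degree at most five and property 3. On the other hand $\sum E_T=f$ by proposition \ref{syz}. Therefore
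\[
\sum_T(E_T-F_T)=f,\qquad\deg(E_T-F_T)\le4 .
\]
Write $T=\{x,y,z\}$. By property 2, $E_T-F_T$ is a combination of $(1+x)(1+y)(1+z)$ and $(1-x)(1-y)(1-z)$ with coefficients in the other twelve variables. Equivalently,
\[
E_T-F_T=(1+Q_T)A+(x+y+z+xyz)B ,
\]
where $A$ and $B$ are polynomials in those twelve variables. The degree bound forces $\deg A\le2$ and $\deg B\le1$. So $\phi$ kills $A$ and $(x+y+z)B$ for degree reasons, and it kills $Q_TA$ and $xyzB$ by lemma \ref{phi}. Summing over $T$ gives $\phi(f)=0$, a contradiction.
\end{pf}

\begin{remark}\label{sign}
In \cite[section 4.3]{AM} the faces on which a trivalent vertex reaches $\Sigma\times\{0\}$ or $\Sigma\times\{1\}$ are said to cancel. The two integrands are indeed opposite, since each of the three edges at the vertex changes sign. But the two faces also have opposite boundary orientations, so in Stokes' formula their contributions add. This is independent of the genus.
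\end{remark}

\section{Tori and spheres}

\begin{proposition}\label{embedded}
If $M$ contains a $\pi_1$-injective embedded torus, possibly in its boundary, then some weight system of degree five is not integrable.
\end{proposition}

\begin{pf}
Let $\Sigma_1\times I\subset M$ be a collar of the torus and $P\cong\Z^2$ its fundamental group. Let $\mathcal D$ be the set of connected diagrams in the collar with core classes $a_1,a_2,a_3$.

Suppose that two elements of $\mathcal D$ are homotopic in $M$. They give homomorphisms $\rho,\rho'$ from the fundamental group of the same graph to $P$, with $\rho'=g\rho g^{-1}$ for some $g\in\pi_1M$. Then $g$ commutes with each $a_\nu$, hence with $\Lambda$. For every loop $\gamma$ we have $\rho(\gamma)^5\in\Lambda$, so $\rho'(\gamma)^5=\rho(\gamma)^5$. As $P$ is free abelian, $\rho'=\rho$, and the two diagrams are equal in $\mathcal D$.

So we may extend $w$ by zero from $\mathcal D$ to all diagrams in $M$. If one term of a 4T relation comes from $\mathcal D$, then so does the whole relation, because its terms collapse onto a common graph. The extension is thus a weight system. An invariant integrating it would restrict to the collar and contradict theorem \ref{torus}.
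\end{pf}

\begin{proposition}\label{degone}
Let $M$ be compact with no boundary spheres. Suppose that $M$ is reducible, or is Seifert fibred over a Euclidean or hyperbolic orbifold $S^2(p,q,r)$. Then some weight system of degree one is not integrable.
\end{proposition}

\begin{pf}
A diagram consisting of two circles joined by one chord is a pair $(g,g')$ in $\pi_1M$, up to simultaneous conjugation. Any function $w$ of such pairs, extended by zero, is a weight system. If it is integrable, then the signed sum of $w$ over the crossing changes in a generic loop of maps $L_1\sqcup L_2\to M$ is zero. We give loops for which this fails.

If $S\subset M$ is an embedded sphere, swing a short arc of $L_1$ once around $S$. It crosses $L_2$ at each point of $L_2\cap S$, with the sign of that intersection up to a common factor. If $S$ does not separate, let $L_2$ meet $S$ once and take $w=1$.

If $S$ separates and bounds no ball, then $\pi_1M=G_1*G_2$, and both factors are nontrivial by the Poincar\'e conjecture. Choose $1\ne g_i\in G_i$. Let $L_1$, based at the arc, represent $g_1g_2$. Let $L_2$ represent $g_1g_2$ and meet $S$ twice. The two crossing changes have opposite signs and diagrams $(g_1g_2,g_1g_2)$ and $(g_1g_2,g_2g_1)$. Take $w(g,g')=1$ if $g=g'$ and $0$ otherwise.

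In the Seifert case the fibres are the orbits of a circle action, and $\pi_1M$ acts on the Euclidean or hyperbolic plane preserving orientation. If $g,g'$ act as translations with crossing axes, let $w(g,g')$ be the sign of the crossing, and otherwise let it be $0$. Let $L_1,L_2$ lie over two closed geodesics, chosen so that some lifts of them to the plane cross and no lifts coincide. Move $L_1$ once around the circle action. It meets $L_2$ at least once and always transversally. Up to a common factor, the sign of each intersection equals its weight. So the sum is not zero.
\end{pf}

\section{Configuration space integrals}\label{csi}

In this section $S=S^3$ and $M=S/G$, where $G\subset SO(4)$ is finite and acts freely. We use the compactified configuration spaces and the orientation conventions of \cite{BT,AF,Le}.

\subsection{The two-form on $\mathcal C_2(S)$}

Let $\mathcal C_2(S)$ be the blow-up of $S\times S$ along the diagonal, and let $\vol$ be the round volume form of total volume one. The space $\mathcal C_2(S)$ deformation retracts onto the set of antipodal pairs, and the antipodal map has degree one. So there is a smooth two-form $\omega$ on $\mathcal C_2(S)$ with
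\[
d\omega(p,q)=\pm(\vol(p)-\vol(q)).
\]
By averaging we arrange that
\[
\omega(q,p)=-\omega(p,q),\qquad h^*\omega=\det(h)\,\omega\quad\text{for }h\in O(4).
\]
By Stokes' theorem $\omega$ has integral $\pm1$ over each sphere of directions in $\partial\mathcal C_2(S)$. We choose the sign so that this integral is $1$.

\begin{lemma}\label{square}
The fibre integral $\int_{q\in S}\omega(a,q)\wedge\omega(q,b)$, a one-form on $\{a\ne b\}$, is zero. So is the one-form $\int_{q\in S}\omega(a,q)\wedge\omega(q,a)$ on $S$.
\end{lemma}

\begin{pf}
The integrand is $O(4)$-invariant, so the fibre integral transforms by the determinant. Let $O(2)$ be the group fixing pointwise a great circle through $a$ and $b$. The cotangent spaces at $a$ and $b$ are sums of the trivial and the standard representation of $O(2)$. They contain no nonzero vector which transforms by the determinant.
\end{pf}

\subsection{The integral}

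An \emph{abstract Feynman diagram} $K$ consists of numbered oriented circles and a unitrivalent graph with cyclically oriented trivalent vertices. The univalent vertices lie on the circles, and every component of the graph has one. Loop edges are allowed. The degree is half the number of vertices. A \emph{Feynman diagram} in $M$ is a homotopy class of maps $K\to M$. In contrast to \cite{AM}, the graph need not be contractible in $M$.

Repeated use of STU turns a Feynman diagram into an element of $\overline{ch}(M)$. This element is independent of choices, and AS and IHX hold. For handlebodies this is proved in \cite[section 4]{HM}, extending \cite{BN}. It follows for $M$, because each of these identities is the image of one in a handlebody thickening the diagram.

Let $\mathcal C_K(L)$ be the compactified space of configurations of the vertices of $K$ in $M$, with the univalent vertices on the link $L$ in the prescribed cyclic orders. A \emph{route} $\gamma$ at a configuration assigns to each edge of the graph a homotopy class of paths between its ends. We omit the routes in which a loop edge is null-homotopic; the corresponding diagrams vanish by AS. Routes form a finite covering of $\mathcal C_K(L)$. A route gives a Feynman diagram $K_\gamma$ in $M$, and for each edge $e$ a point of $\mathcal C_2(S)/G$. Let $\omega_{e,\gamma}$ be the resulting pullback of $\omega$, which is smooth on the covering.

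\begin{definition}
\[
Z(L)=\sum_K\frac1{|\mathrm{Aut}\,K|}\int_{\mathcal C_K(L)}\sum_\gamma\Big(\bigwedge_e\omega_{e,\gamma}\Big)K_\gamma\ \in\ \overline{ch}(M).
\]
\end{definition}

\subsection{Variation of $Z$}

Let $\mathcal A$ be the completed algebra of ordinary chord diagrams on one circle, modulo 4T and 1T. It is commutative, and it acts on diagrams in $M$ by connected sum $\#_i$ with the $i$th component.

\begin{proposition}\label{var}
There is an $SO(4)$-invariant $\mathcal A$-valued two-form $\Omega$ on the unit tangent bundle of $S$, independent of $G$, such that on the space of links in $M$
\[
dZ=\sum_i\beta(L_i)\,\#_i\,Z .
\]
Here the one-form $\beta(L_i)$ is the fibre integral of $\Omega$ over the unit tangents of $L_i$.
\end{proposition}

\begin{pf}
By Stokes' theorem $dZ$ is a sum of terms containing $d\omega$ and of integrals over faces of codimension one.

\emph{The terms containing $d\omega$.} On a loop edge $d\omega$ is zero. In every other term the form of an edge with ends $p,q$ is replaced by $\vol(p)$. We integrate over $q$ first. If $q$ is univalent, or carries a loop edge, the integrand has too small a degree in $q$. Otherwise two further edges end at $q$. Lift all vertices to $S$. Since $S$ is simply connected, $K_\gamma$ is constant as the lift of $q$ runs over $S$, and the integral vanishes by lemma \ref{square}.

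\emph{The faces.} On a face a set $C$ of vertices collides. Call an edge \emph{short} if both its ends lie in $C$ and its route is the constant path. Let $K_C$ be the graph with vertex set $C$ formed by the short edges. The forms of the other edges do not depend on the infinitesimal configuration of $C$. The form of a short edge depends only on the collision point and the direction of the edge, and is odd under reversal of that direction. Hence the usual analysis \cite{BT,AF,BC} applies to $K_C$, as follows.

Suppose $|C|\ge3$, and that $K_C$ is disconnected or some trivalent vertex has exactly one short edge. Then the infinitesimal configuration can be moved without changing the direction of any short edge, and the integral vanishes. The same holds if $|C|=2$, no edge is short, and $C$ contains a trivalent vertex. If a trivalent vertex $q$ has exactly two short edges, ending at $a$ and $b$, then Kontsevich's involution $q\mapsto a+b-q$ preserves the integrand and reverses the orientation.

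Two kinds of faces remain. On a principal face, $C$ consists of two adjacent univalent vertices with no short edge, or of two vertices, not both univalent, joined by exactly one short edge. These faces come in threes with the same collapsed graph. Collapsing identifies their routes and their integrands, so they cancel by STU or IHX.

On an anomalous face, $K_C$ is a whole component of the graph and all its edges are short. Then $K_\gamma$ is the connected sum of $K_C\in\mathcal A$ with the rest of the diagram. The integral over the infinitesimal configurations of $C$ is a two-form on the unit tangent bundle, built from $\omega$ alone. Let $\Omega$ be the sum of these forms over all connected $K_C$, with coefficients $K_C/|\mathrm{Aut}\,K_C|$ and the signs given by the face orientations. Summing over the positions of the collision point on $L_i$ gives $\beta(L_i)$, and the other vertices give $Z$.
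\end{pf}

\subsection{Finite type}

Let $L$ be a singular link with $n$ double points. Near the $j$th double point choose oriented coordinates in which the branches are the first two axes. Fix a bump function $b$ on $[-1,1]$. Let $L^\varepsilon_\eta$ be obtained by replacing the arc $|s|\le\varepsilon$ of the first axis by the arc
\[
I_j^{\eta_j}=\{(s,0,\eta_j\varepsilon\, b(s/\varepsilon))\}.
\]
The preceding constructions apply to links of class $C^r$ for large $r$. So we may take $L$, the coordinates and $b$ to be semialgebraic.

\begin{proposition}\label{limit}
The limit $Z^0(\eta)=\lim_{\varepsilon\to0}Z(L_\eta^\varepsilon)$ exists in each degree. For a set $J$ of $k$ double points, the alternating sum of $Z^0$ over the $\eta_j$ with $j\in J$ is the chord diagram of these double points plus terms of degree greater than $k$.
\end{proposition}

\begin{pf}
We use Stokes' theorem for semialgebraic chains \cite{HLTV}. A semialgebraic family of chains $X^\varepsilon$ in a compact manifold with corners sweeps out a chain of one dimension more. Its boundary at $\varepsilon=0$ is a chain $X^0$, and $\int_{X^\varepsilon}\theta\to\int_{X^0}\theta$ for each smooth form $\theta$. We apply this in the space of routes over the compactified configuration space of $M$. It shows that the limit exists.

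In the alternating sum, the configurations with no univalent vertex on $I_j^{\pm}$, for some $j\in J$, cancel. Let $X^\varepsilon$ consist of the other configurations. At every point of $X^0$ there is a vertex at each double point in $J$.

Stratify $X^0$ according to which vertices lie at which double points of $L$. On a stratum let $C$ be the set of these vertices, $h$ the number of half-edges at $C$, and $e'$ the number of short edges at the double points. Let $u'$ and $t'$ count the univalent and trivalent vertices outside $C$. The integrand has degree $u'+3t'+h$. It is pulled back from the configuration of the vertices outside $C$ and the directions of the $e'$ short edges, a set of dimension at most $u'+3t'+2e'$. So the stratum contributes only if $h=2e'$. In that case the vertices at each double point form a union of components of the graph, with all edges short.

It follows that $\deg K\ge k$. A loop edge is never short, so equality forces $K$ to have exactly one short chord at each double point in $J$. If such a chord has both ends on one branch, the diagram vanishes by 1T. Otherwise its factor in the alternating sum is the integral of $\omega$ over the product of $I_j^+-I_j^-$ with an arc of the other branch. The cycle $I_j^+-I_j^-$ is a small meridian of that branch. In the limit the direction of the chord covers the sphere once, so the factor tends to $1$.
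\end{pf}

\subsection{Correction terms and universality}

Let $Z_S$ be the function $Z$ for knots in $S$ itself. Let $U$ be a universal invariant of knots in $S$, for instance the Kontsevich integral \cite{Ko,BN}. Both take values in $\mathcal A$ and have constant term $1$. Let $\tilde L_i\subset S$ be a component of the preimage of $L_i$, and let $m_i$ be the degree of $\tilde L_i\to L_i$. Put
\[
N_i=\left(U(\tilde L_i)\,Z_S(\tilde L_i)^{-1}\right)^{1/m_i}.
\]
This does not depend on the choice of $\tilde L_i$. Let $V(L)$ be obtained from $Z(L)$ by connected sum with $N_i$ on the $i$th component, for all $i$.

\begin{theorem}\label{spherical}
The function $V$ is a universal Vassiliev invariant of links in $S/G$.
\end{theorem}

\begin{pf}
We have $\beta(\tilde L_i)=m_i\beta(L_i)$. Proposition \ref{var} for the trivial group then gives $dN_i=-\beta(L_i)N_i$. Hence $dV=0$.

Now fix a singular link $L$. Consider series whose terms are functions of $\eta\in\{\pm1\}^n$. Let $\mathcal P$ consist of those whose term of degree $k$ is a polynomial in $\eta$ of degree at most $k$, for every $k$. Let $\mathcal P'$ consist of those for which it has degree less than $k$. Then $\mathcal P\mathcal P\subset\mathcal P$ and $\mathcal P\mathcal P'\subset\mathcal P'$.

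By proposition \ref{limit}, $Z^0\in\mathcal P$. Apply the same proposition to the singular knot $\tilde L_i$. It shows that the limits of $Z_S$ and $U$ on the lifted resolutions lie in $\mathcal P$ and agree modulo $\mathcal P'$. So the limit of $N_i$ lies in $1+\mathcal P'$, and $V(L_\eta)-Z^0(\eta)$ lies in $\mathcal P'$. The alternating sum over all $n$ signs kills $\mathcal P'$ in degrees at most $n$. Hence $V(L)$ is $D(L)$ plus terms of higher degree.
\end{pf}

\section{Hyperbolic manifolds}

Let $M=\mathbb H^3/G$, where $G$ is torsion free and convex cocompact. Examples are closed hyperbolic manifolds and the interior of $\Sigma_g\times I$ for a closed surface of genus $g\ge2$.

Let $H\ne1$ be a finitely generated free subgroup of $G$. By the tameness theorem and the covering theorem of Thurston and Canary, $H$ is convex cocompact and $W=\mathbb H^3/H$ is an open handlebody (see \cite{AFW,Ca}; for Fuchsian groups this is classical). In particular the injectivity radius is a proper function on $W$. A handlebody is a thickened surface with boundary, so $W$ has a universal invariant by \cite{AMR} or \cite[theorem 1]{Li}. These constructions keep track of the individual components.

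\begin{theorem}\label{free}
Every weight system on $M$ supported on diagrams all of whose connected components have free holonomy is integrable.
\end{theorem}

\begin{pf}
By lemma \ref{equiv} we must show that an element of $\ker\psi_n$ has zero component in each type with free holonomies. The space of diagrams of a given type is the tensor product of the spaces for its connected pieces. A product of invariants of the corresponding sublinks integrates the tensor product of their weight systems, and such tensor products separate points. So it suffices to integrate a weight system $w$ of degree $n$ supported on connected diagrams with $k$ core components and holonomy conjugate to a fixed free group $H$.

Assume first that $H\ne1$. Define $w_W$ as the pullback of $w$ on the connected diagrams in $W$ whose holonomy is all of $H$, and as zero on the others. Let $u$ be an invariant integrating $w_W$. We want to sum $u$ over the lifts of a link to $W$. To make the sum finite we first modify $u$.

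Fix an orientation preserving embedding $j:W\to\R^3$. Let $L'$ be a link in $W$ and $P$ a partition of $\{0,1,\dots,k\}$. Form $L'_P$ by keeping the components in the block of $0$, and replacing the sublink of each other block by a copy of its image under $j$, placed in a small ball of its own. Put
\[
u'(L')=\sum_P\mu(P)\,u(L'_P),\qquad\mu(P)=(-1)^{|P|-1}(|P|-1)!\,.
\]
This invariant has two properties.

First, it still integrates $w_W$. Let $L'$ have $n$ double points and let $|P|>1$. If a double point joins different blocks, its resolution does not affect $L'_P$. If none does, the diagram of $L'_P$ is disconnected or has trivial holonomy. In both cases the term of $P$ vanishes.

Second, $u'(L')=0$ if a nonempty sublink lies in a ball disjoint from the other components. Let $P_0$ be the partition into this sublink and its complement in $\{0,\dots,k\}$. The isotopy class of $L'_P$ depends only on the common refinement of $P$ and $P_0$. The sum of $\mu(P)$ over all $P$ with a given common refinement is zero, by Weisner's theorem for the partition lattice \cite[section 3.9]{St}.

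For a link $L$ in $M$ put
\[
v(L)=\sum_{L'}u'(L'),
\]
where $L'$ runs over the lifts to $W$ of the map $L:\bigsqcup S^1\to M$. Let $\lambda$ bound the lengths of the components of $L$. Suppose a lift passes through a point $x$ with injectivity radius greater than $k\lambda+1$. Then it misses the sphere of some radius $r\le k\lambda+1$ about $x$, so it contributes zero. The other lifts lie in a compact set and are finite in number. Thus the sum is finite. Since isotopies lift, $v$ is an invariant.

Let $L$ have $n$ double points. A lift contributes to $v(L)$ only if all the double points lift to double points. Hence $v(L)$ is the sum of $w_W$ over the lifts of $D(L)$, which equals $[N_G(H):H]\,w(D(L))$. The index is finite, because $N_G(H)/H$ acts properly on $W$ and preserves the compact sublevel sets of the injectivity radius. Dividing by it, we obtain an invariant integrating $w$.

If $H=1$, then $W=\mathbb H^3$. Use partitions of $\{1,\dots,k\}$ instead, and place every block in a ball of its own. The same argument gives an invariant $u'$ which vanishes on split links. Sum it over the lifts of $L$ modulo $G$. The non-split lifts have bounded diameter, so the sum is finite. A connected diagram with trivial holonomy has exactly one lift modulo $G$, so the sum integrates $w$.
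\end{pf}

\begin{corollary}\label{genus}
Let $M=\Sigma_g\times I$ with $g\ge2$. Every weight system supported on diagrams whose components have holonomy of infinite index is integrable. In particular $\psi_n$ is an isomorphism for $n\le2g-2$.
\end{corollary}

\begin{pf}
Subgroups of infinite index in $\pi_1\Sigma_g$ are free, and subgroups of finite index need at least $2g$ generators. The fundamental group of a connected diagram with $n$ chords has rank $n+1$.
\end{pf}

\section{The main theorem}

Capping off a boundary sphere changes neither links nor diagrams, so we assume that there are none.

\begin{theorem}\label{MT}
Let $M$ be a compact connected oriented 3-manifold with no boundary spheres.
\begin{enumerate}
\item If $\pi_1M$ is finite, then $M$ has a universal Vassiliev invariant with rational coefficients.
\item If $M$ is reducible or $\pi_1M$ contains $\Z^2$, then $M$ has no universal Vassiliev invariant. More precisely, $\psi_1$ or $\psi_5$ is not injective.
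\item In all other cases the interior of $M$ is convex cocompact hyperbolic, and every weight system supported on diagrams with free holonomy is integrable. In particular $\psi_n$ is an isomorphism if all subgroups of $\pi_1M$ generated by $n+1$ elements are free.
\end{enumerate}
\end{theorem}

\begin{pf}
We use three consequences of geometrization and the torus theorem, for which see \cite{AFW}. If $\pi_1M$ is finite, then $M=S^3/G$ with $G\subset SO(4)$. Theorem \ref{spherical} and lemma \ref{equiv} then give part 1.

If $M$ is irreducible and $\pi_1M$ contains $\Z^2$, then $M$ contains a $\pi_1$-injective embedded torus, or is Seifert fibred over a Euclidean or hyperbolic orbifold $S^2(p,q,r)$. So propositions \ref{embedded} and \ref{degone} give part 2.

If $M$ is irreducible and $\pi_1M$ is infinite and contains no $\Z^2$, then the interior of $M$ has a convex cocompact hyperbolic metric. Theorem \ref{free} gives part 3.
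\end{pf}

\end{document}
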